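\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\cpx}{\mathbb{C}}
\newcommand{\yy}{\mathbb{Y}}
\newcommand{\p}[1]{{\mathbb{P}^{#1}}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\calq}{{\mathcal Q}}
\newcommand{\calv}{{\mathcal V}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ho}{H}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
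\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof of the ADHM correspondence]{A short proof of the ADHM correspondence for framed instanton sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Henni, Jardim and Martins which classifies, by ADHM data, the framed torsion free instanton sheaves on an arithmetically Cohen--Macaulay variety containing a line. The proof rests on one splitting and one vanishing, both for the cokernel of the first map of the monad. We also correct the definition of stability in the original statement. Quasi-projectivity and fineness of the moduli space follow without geometric invariant theory or spectral sequences, and the same vanishing identifies the ADHM category with that of perverse instanton sheaves of trivial splitting type.
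\end{abstract}

\maketitle

\section{Introduction}

The description of instantons by matrices goes back to Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM}, and rests on the monads of Horrocks \cite{Ho}. Donaldson \cite{D} turned it into a classification of the vector bundles on $\p2$ trivialized along a line. Torsion free sheaves were included by Nakajima \cite{N}. The passage to $\p3$ is due to Frenkel and Jardim \cite{FJ}, and that to $\p{n}$ to Jardim \cite{J}.

Henni, Jardim and Martins \cite{HJM} then replaced projective space by a projective variety $\yy$ containing a line $\ell$. In their terminology, which we follow, an \emph{instanton sheaf} is the cohomology $E=\ker\beta/\im\alpha$ of a complex
$$
\oh_\yy(-1)^{\oplus c}\stackrel{\alpha}{\longrightarrow}\oh_\yy^{\oplus a}\stackrel{\beta}{\longrightarrow}\oh_\yy(1)^{\oplus c}
$$
with $\alpha$ injective and $\beta$ surjective. Its \emph{charge} is $h^1(E(-1))$, and a \emph{framing} is an isomorphism $E|_\ell\to\oh_\ell^{\oplus r}$, where $r$ is the rank. Their main theorem \cite[Thm. 3.8]{HJM} assumes that $\yy$ is $\p2$ or is arithmetically Cohen--Macaulay (ACM) of dimension at least $3$. It matches framed torsion free instanton sheaves with orbits of nondegenerate, globally weak stable solutions of a generalized ADHM equation.

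The purpose of this note is to read that theorem, our Theorem \ref{main}, off a single sheaf, $Q=\coker\alpha$. This sheaf is an extension of $\oh_\yy(1)^{\oplus c}$ by $E$, and $\alpha$ is the kernel of its evaluation map. Two facts about it suffice. On $\ell$ the extension splits, and this puts the monad in ADHM form (Proposition \ref{normal}). On $\yy$ there is neither $\Hom$ nor $\Ext^1$ from $\oh_\yy(1)$ to $Q$, and this gives both the charge and the uniqueness of the datum (Proposition \ref{lift}).

In \cite[Prp. 3.6]{HJM}, which follows \cite{FJ}, the ADHM form is reached by taking cohomology of the restricted monad and of its dual, comparing the results, and examining a fiber to see that a product of coefficient matrices is invertible. The splitting replaces all these steps. The value of the charge, the lifting of isomorphisms and the criterion for torsion freeness are quoted in \cite{HJM} from other works. Here they are proved, so that Theorem \ref{main} uses nothing beyond the cohomology of $\oh_\yy(k)$ and the Auslander--Buchsbaum formula.

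The statements on moduli simplify as well. In Corollary \ref{quot}, one map to a Grassmannian takes the place of geometric invariant theory. In Theorem \ref{fine}, we extend $Q$ over the base of a family instead of using the relative Beilinson spectral sequence. This gives the fineness theorem \cite[Thm. 4.2]{HJM}, stated there for bundles on $\p{n}$, also for torsion free sheaves and for all ACM varieties of dimension at least $4$. Finally, Theorem \ref{perv} shows that the functor to perverse instanton sheaves in \cite[Thm. 5.9]{HJM} is an equivalence. Its fullness was left open in \cite[Rem. 5.10]{HJM}, and was recently proved for $\p2$ by Gammelgaard \cite[Thm. 7.1]{G}; for the corresponding statements about stacks on $\p2$ and $\p3$, see \cite{BFG,HL}. We do not treat the hypercohomological characterization at the end of \cite{HJM}.

One correction is needed. Global weak stability is used in \cite{HJM} as a synonym for surjectivity of $\beta$. The definition printed there has this meaning on $\p{n}$, but is too strong on a general $\yy$, and with it the theorem is false (Example \ref{cubic}). Definition \ref{stab} supplies the missing clause.

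The tools are classical. The sheaf $Q$ belongs to the display of a monad, and building it from $E$ as an extension is Horrocks' method of killing $\ho^1$; see \cite{BH}. Proposition \ref{lift} is a form of the lifting lemma of \cite{BH} and \cite[Ch. II, Lem. 4.1.3]{OSS}, together with the computation of the charge in \cite[Prp. 3.2]{JM}. The map to a Grassmannian is Kalman's controllability matrix, which is familiar in the theory of framed quiver moduli \cite{F,LR,R}. What we contribute is the organization of the proof around $Q$ and its splitting on the line.


\section{Linear Complexes and ADHM Data}

Throughout, $\yy\subset\p{n}$ is a closed subscheme over $\cpx$ which is either $\p2$ or ACM of dimension at least $3$. The coordinates are $z_0,\dots,z_{n-2},x,y$, and $\yy$ contains the line $\ell$ on which all the $z_k$ vanish. We write $\oh=\oh_\yy$. The scheme $\yy$ need not be integral; a sheaf is \emph{torsion free} if its associated points are generic points of $\yy$.

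By hypothesis, $\yy$ is Cohen--Macaulay and equidimensional, $\bigoplus_{k\in\mathbb{Z}}\ho^0(\oh(k))$ is its homogeneous coordinate ring, and
\begin{equation}\label{acm}
\ho^1(\oh(k))=\ho^2(\oh(k))=0\qquad\text{for }k\geq-2.
\end{equation}
In particular, $\ho^0(\oh(-1))=0$, $\ho^0(\oh)=\cpx$ and $\ho^0(\oh(1))=\ho_\yy\oplus\,\cpx x\oplus\cpx y$, where $\ho_\yy$ is the span of the $z_k$.

\subsection{Linear Complexes}

A \emph{linear complex} is a complex
$$
M:\quad V'\otimes\oh(-1)\stackrel{\alpha}{\longrightarrow}U\otimes\oh\stackrel{\beta}{\longrightarrow}V\otimes\oh(1)
$$
in degrees $-1,0,1$, where $V',U,V$ are finite dimensional vector spaces. It is a \emph{monad} if $\alpha$ is injective and $\beta$ is surjective as maps of sheaves. In that case $Q=\coker\alpha$ and $E=\ker\beta/\im\alpha$ fit into exact sequences
\begin{gather}
0\longrightarrow V'\otimes\oh(-1)\longrightarrow U\otimes\oh\longrightarrow Q\longrightarrow0,\label{ev}\\
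0\longrightarrow E\longrightarrow Q\longrightarrow V\otimes\oh(1)\longrightarrow0.\label{ext}
\end{gather}
Objects attached to a second complex or datum will carry the subscript $1$.

\begin{proposition}\label{lift}
Let $M$ and $M_1$ be monads. Then $V\simeq\ho^1(E(-1))$, and every morphism $E\to E_1$ is induced by a unique morphism $M\to M_1$.
\end{proposition}

\begin{proof}
From (\ref{acm}) and (\ref{ev}) we get $\ho^0(Q)=U$, so that $U\otimes\oh\to Q$ is the evaluation map. Twisting (\ref{ev}) by $\oh(-1)$ we also get $\ho^0(Q(-1))=\ho^1(Q(-1))=0$, that is,
\begin{equation}\label{van}
\Hom(\oh(1),Q)=\Ext^1(\oh(1),Q)=0.
\end{equation}
Hence $\Hom(\oh(1),-)$ applied to (\ref{ext}) gives $V\simeq\ho^1(E(-1))$, and $\Hom(-,Q_1)$ applied to (\ref{ext}) gives $\Hom(Q,Q_1)\simeq\Hom(E,Q_1)$.

A morphism $E\to E_1$ therefore extends uniquely to $Q\to Q_1$. The extension induces a map of the quotients $V\otimes\oh(1)$, of the spaces of sections $U$, and of the kernels of evaluation $V'\otimes\oh(-1)$. These form the only morphism $M\to M_1$ which induces the extension.
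\end{proof}

\subsection{The ADHM Complex}

Let $V$ and $W$ be vector spaces of dimensions $c$ and $r$. An \emph{ADHM datum} is a point $X=(A,B,A',B',I,J)$ of
$$
\bb=\big(\End(V)^{\oplus4}\oplus\Hom(W,V)\oplus\Hom(V,W)\big)\otimes\ho_\yy .
$$
To it one attaches the spaces $V'=V$ and $U=V\oplus V\oplus W$, and the maps
\begin{equation}\label{adhm}
\alpha=\begin{pmatrix}A'+x\\B'+y\\J\end{pmatrix},\qquad
\beta=\begin{pmatrix}-B-y&\ A+x&\ I\end{pmatrix}.
\end{equation}
The condition $\beta\alpha=0$ is the \emph{ADHM equation}
$$
AB'-BA'+IJ+(B'-B)x+(A-A')y=0\quad\text{in }\End(V)\otimes\ho^0(\oh(2)).
$$
It defines a closed subscheme $\calv=\calv_\yy(r,c)$ of $\bb$. Each $X\in\calv$ gives a linear complex $M_X$, whose middle cohomology we call $E_X$. The restriction $M_X|_\ell$ does not depend on $X$: it is the direct sum of $W\otimes\oh_\ell$ and of $V$ tensored with the Euler sequence
\begin{equation}\label{euler}
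0\longrightarrow\oh_\ell(-1)\xrightarrow{\ (x,\,y)^t\ }\oh_\ell^{\oplus2}\xrightarrow{\ (-y,\,x)\ }\oh_\ell(1)\longrightarrow0.
\end{equation}

A \emph{morphism of data} $X\to X_1$ is a pair of linear maps $g:V\to V_1$ and $h:W\to W_1$ such that $gI=I_1h$, $hJ=J_1g$, and $gC=C_1g$ for $C=A,B,A',B'$. The group $G=GL(V)$ acts on $\bb$ and on $\calv$, where $g\cdot X$ is the datum for which $(g,1):X\to g\cdot X$ is a morphism.

\begin{lemma}\label{mor}
The morphisms of complexes $M_X\to M_{X_1}$ are the triples $(g,\,g\oplus g\oplus h,\,g)$ with $(g,h)$ a morphism of data. Such a triple induces $h$ on the cohomology of the restrictions to $\ell$.
\end{lemma}

\begin{proof}
A morphism is a triple $(g',u,g)$ of constant matrices with $u\alpha=\alpha_1g'$ and $\beta_1u=g\beta$. The coefficients of $x$ and $y$ in these equations say that the first two block columns of $u$ are $(g',0,0)^t$ and $(0,g',0)^t$, and that its first two block rows are $(g,0,0)$ and $(0,g,0)$. So $g'=g$ and $u=g\oplus g\oplus h$ for some $h$. The components in $\ho_\yy$ then say that $(g,h)$ is a morphism of data.
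\end{proof}

\subsection{Stability}

A subscript $P$ denotes evaluation at a coordinate vector of a closed point $P\in\yy$.

\begin{definition}\label{stab}
A datum $X\in\calv$ is \emph{nondegenerate} if the closed set $D_X\subset\yy$ on which $\alpha$ has rank less than $c$ has codimension at least $2$. It is \emph{globally weak stable} if there is no pair consisting of a point $P\in\yy\setminus\ell$ and a hyperplane $T\subset V$ such that
\begin{itemize}
\item[(a)] $T$ contains $A_P(T)$, $B_P(T)$ and $I_P(W)$;
\item[(b)] $A_P$ and $B_P$ act on $V/T$ as $-x_P$ and $-y_P$.
\end{itemize}
We write $\calv^\circ$ for the locus of nondegenerate, globally weak stable data.
\end{definition}

Together, (a) and (b) say that $\im\beta_P\subset T$. Since $\beta$ is always surjective along $\ell$, \emph{the datum $X$ is globally weak stable if and only if $\beta$ is surjective}. The locus $\calv^\circ$ is $G$-invariant. It is open in $\calv$, by properness of $\yy$ and semicontinuity of fiber dimension.

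\begin{remark}
Only (a) appears in \cite[Def. 2.1]{HJM}. The equivalence with surjectivity of $\beta$ is obtained in \cite[Prp. 3.3]{HJM} by changing $x_P$ and $y_P$ so that (b) holds. This is legitimate if $\yy$ is a cone with vertex $\ell$, for instance $\p{n}$, and then the two definitions agree. In general the new point may leave $\yy$, and the printed definition selects only a $G$-invariant subset of our globally weak stable data. The next example shows that (b) cannot be omitted.
\end{remark}

\begin{example}\label{cubic}
Let $\yy\subset\p4$ be the integral cubic $z_0x^2+z_1xy+z_2y^2+z_2^3=0$, and take $r=2$, $c=1$. For any datum, $I$ is a pair of linear forms in $z_0,z_1,z_2$, and so vanishes at some $z\neq0$. For this $z$ the equation of $\yy$ is nonconstant in $(x,y)$, so it has a solution. Thus $I_P=0$ at a point $P\in\yy\setminus\ell$, and $T=0$ satisfies (a). Without (b), no datum would be globally weak stable.

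On the other hand, $\alpha=(x,y,z_0,z_1)^t$ and $\beta=(-y,x,-z_1,z_0)$ satisfy $\beta\alpha=0$ and vanish only at $(0:0:1:0:0)\notin\yy$. They define a framed instanton bundle of rank $2$ and charge $1$.
\end{example}


\section{Framed torsion free sheaves}

We take framings with values in $W\otimes\oh_\ell$, and isomorphisms of framed sheaves are required to preserve them. Requiring this only up to a scalar, as in \cite{HJM}, gives the same isomorphism classes, since an isomorphism can be rescaled.

If $\beta$ is surjective, then $K=\ker\beta$ is a subbundle of $U\otimes\oh$, and $E$ is the cokernel of $\alpha:V'\otimes\oh(-1)\to K$. So the formation of $E$ commutes with every pull-back. In particular, $E|_\ell$ is the middle cohomology of $M|_\ell$, and a globally weak stable $X$ gives a canonical isomorphism $\phi_X:E_X|_\ell\to W\otimes\oh_\ell$.

\subsection{From data to sheaves}

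\begin{proposition}\label{tf}
A datum $X\in\calv$ lies in $\calv^\circ$ if and only if $M_X$ is a monad with torsion free cohomology. In that case $E_X$ has rank $r$ and charge $c$.
\end{proposition}

\begin{proof}
If $X\in\calv^\circ$, then $\beta$ is surjective, and $\alpha$ is injective because it is so generically and $\yy$ has no embedded points. We may thus assume that $M_X$ is a monad.

Let $p$ be any point of the scheme $\yy$. The sequence
$$
0\longrightarrow V\otimes\oh(-1)\longrightarrow K\longrightarrow E_X\longrightarrow0
$$
splits at $p$ exactly when $p\notin D_X$, and then $E_{X,p}$ is free of rank $r$. If $p\in D_X$, then $E_{X,p}$ has projective dimension $1$. The Auslander--Buchsbaum formula \cite[Thm. 19.1]{M} says that depth and finite projective dimension add up to the depth of the local ring, so $\depth E_{X,p}=\dim\oh_p-1$. Hence $D_X$ contains no generic point, and the nongeneric associated points of $E_X$ are exactly the points of $D_X$ of codimension $1$ in $\yy$. This proves the equivalence. The charge is given by Proposition \ref{lift}.
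\end{proof}

\subsection{From sheaves to data}

\begin{proposition}\label{normal}
Let $M$ be a linear complex such that $M|_\ell$ is a monad, and let $\phi$ be an isomorphism from the cohomology of $M|_\ell$ to $W\otimes\oh_\ell$. Then there are $X\in\calv$ and an isomorphism $M\simeq M_X$ which induces $\phi$.
\end{proposition}

\begin{proof}
By means of $\phi$, the sequence (\ref{ext}) of the monad $M|_\ell$ presents $Q|_\ell$ as an extension of $V\otimes\oh_\ell(1)$ by $W\otimes\oh_\ell$. Since $\oh_\ell(-1)$ has no cohomology, this extension splits,
$$
Q|_\ell\simeq\big(V\otimes\oh_\ell(1)\big)\oplus\big(W\otimes\oh_\ell\big),
$$
and the sequence (\ref{ev}) of $M|_\ell$ is the evaluation sequence of $Q|_\ell$. But the evaluation sequence of $\oh_\ell(1)$ is (\ref{euler}). We obtain identifications $U=V\oplus V\oplus W$ and $V'=V$ under which $\alpha|_\ell=(x,y,0)^t$, $\beta|_\ell=(-y,x,0)$ and $\phi$ is the identity. The linear forms vanishing on $\ell$ are those in $\ho_\yy$, so $\alpha$ and $\beta$ have the shape (\ref{adhm}).
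\end{proof}

\begin{theorem}\label{main}
Let $\yy$ be $\p2$ or ACM of dimension at least $3$. The assignment $X\mapsto(E_X,\phi_X)$ induces a bijection between
\begin{itemize}
\item the $G$-orbits of nondegenerate, globally weak stable data in $\calv_\yy(r,c)$;
\item the isomorphism classes of framed torsion free instanton sheaves on $\yy$ with rank $r$ and charge $c$.
\end{itemize}
More precisely, the isomorphisms $(E_X,\phi_X)\to(E_{X_1},\phi_{X_1})$ correspond bijectively to the elements $g\in G$ with $X_1=g\cdot X$.
\end{theorem}

\begin{proof}
By Proposition \ref{tf}, each $(E_X,\phi_X)$ is a framed sheaf of the stated kind. By Proposition \ref{lift} and Lemma \ref{mor}, isomorphisms $E_X\to E_{X_1}$ correspond to isomorphisms of data $(g,h)$, and the framing is preserved exactly when $h=1$. This proves the last assertion, so the map on orbits is well defined and injective.

Now let $(E,\phi)$ be a framed torsion free instanton sheaf of rank $r$ and charge $c$, defined by a monad $M$. Then $\dim V'=\dim V=c$ by Proposition \ref{lift}, so $K$ has rank $c+r$. The map $V'\otimes\oh_\ell(-1)\to K|_\ell$ has cokernel $E|_\ell$ of rank $r$, and is therefore injective. Thus $M|_\ell$ is a monad. Proposition \ref{normal} gives $M\simeq M_X$ and $(E,\phi)\simeq(E_X,\phi_X)$, and $X\in\calv^\circ$ by Proposition \ref{tf}.
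\end{proof}

\subsection{The space of orbits}

\begin{corollary}\label{quot}
There is a Zariski locally trivial principal $G$-bundle $\pi:\calv^\circ\to\calm$ over a quasi-projective scheme. The closed points of $\calm$ are thus the isomorphism classes in Theorem \ref{main}.
\end{corollary}

\begin{proof}
Let $X\in\calv^\circ$, and let $A_k,B_k,I_k$ be the coefficients of $A,B,I$ in a basis of $\ho_\yy$. We first claim that a subspace $T\subset V$ which is preserved by all $A_k,B_k$ and contains all $\im I_k$ equals $V$.

Let $q:V\to\bar V=V/T$ be the projection, and $\sigma$ a linear section. Since $qI=0$, $qA=(qA\sigma)q$ and $qB=(qB\sigma)q$, the maps $qA\sigma$, $qB\sigma$, $qA'\sigma$, $qB'\sigma$ solve the ADHM equation on $\bar V$ with $W=0$, and the associated map $\bar\beta$ is surjective. Then $\bar\alpha:\bar V\otimes\oh(-1)\to\ker\bar\beta$ is a map between bundles of the same rank and determinant. Its determinant is a constant, which is nonzero by (\ref{euler}). So we have a monad with zero cohomology, and Proposition \ref{lift} gives $\bar V=0$, as claimed.

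Let $T_j$ be spanned by the images of the maps $wI_k$, where $w$ runs over the words of length less than $j$ in the coefficients of $A$ and $B$. The chain $0=T_0\subset T_1\subset\cdots$ is constant from its first repetition on, so $T_c=T_{c+1}$, and $T_c=V$ by the claim. Placed side by side, the maps $wI_k$ defining $T_c$ therefore form a $c\times N$ matrix $\rho(X)$ of rank $c$, with $N$ independent of $X$ and $\rho(g\cdot X)=g\rho(X)$.

The variety $\Sigma$ of all $c\times N$ matrices of rank $c$ is a Zariski locally trivial principal $G$-bundle over a Grassmannian. Hence so is $\Sigma\times\bb$ over $(\Sigma\times\bb)/G$. The latter is a vector bundle over the Grassmannian, and so is quasi-projective. The map $X\mapsto(\rho(X),X)$ embeds $\calv^\circ$ in $\Sigma\times\bb$ as an invariant locally closed subscheme. In each local trivialization such a subscheme is the product of $G$ with a locally closed subscheme of the base, and these subschemes glue to $\calm$.
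\end{proof}


\section{Instantons in Families}

Let $S$ be a scheme of finite type over $\cpx$. A \emph{family} over $S$ is an $S$-flat coherent sheaf $\calf$ on $\yy\times S$, whose fibers $\calf_s$ at closed points are torsion free instanton sheaves of rank $r$ and charge $c$, together with an isomorphism $\phi:\calf|_{\ell\times S}\to W\otimes\oh_{\ell\times S}$. One may also allow $\calf$ and the target of $\phi$ to be twisted by a line bundle from $S$, and work modulo such twists (compare \cite[Sec. 4.1]{HJM}); the functor is the same.

We need two standard facts on $S$-flat coherent sheaves on $\yy\times S$.
\begin{itemize}
\item[(F1)] A map between such sheaves which is injective on every fiber is injective, with $S$-flat cokernel \cite[Thm. 22.5]{M}. If it is surjective, or bijective, on the fiber over $s$, then it is so over a neighborhood of $s$, by Nakayama's lemma and properness.
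\item[(F2)] If $S$ is affine, $s$ is closed and $\ho^{i+1}(\calg_s)=0$, then $\ho^i(\calg)\to\ho^i(\calg_s)$ is surjective \cite[Thm. III.12.11]{Ha}.
\end{itemize}

\begin{theorem}\label{fine}
Suppose that $\ho^3(\oh(-2))=0$, as is the case if $\yy=\p{n}$ or $\dim\yy\geq4$. Then $\calm$ represents the functor of isomorphism classes of families.
\end{theorem}

\begin{proof}
By (F1), each $X\in\calv^\circ(S)$ gives a family $(E_X,\phi_X)$, compatibly with pull-back. If $S=\spec\Lambda$, the cohomology of $\oh(k)$ on $\yy\times S$ and on $\ell\times S$ is that on $\yy$ and on $\ell$, tensored with $\Lambda$. The proofs of Proposition \ref{lift}, Lemma \ref{mor} and Proposition \ref{normal} use nothing else, so they hold with free $\Lambda$-modules in place of vector spaces. In particular, isomorphisms between the families of $X$ and $X_1$ correspond to elements $g\in G(S)$ with $X_1=g\cdot X$. By Corollary \ref{quot}, there is exactly one if $\pi X=\pi X_1$, and none otherwise.

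We claim that every family $(\calf,\phi)$ is locally of the form $(E_X,\phi_X)$. Fix a closed point $s$ and a monad for $\calf_s$, with its sequences (\ref{ev}) and (\ref{ext}). We freely replace $S$ by affine neighborhoods of $s$. By (\ref{acm}), (\ref{ev}) and the hypothesis, $\ho^1(Q)=\ho^2(Q(-1))=0$. Then (\ref{ext}) gives $\ho^2(\calf_s(-1))=0$. We now apply (F2) three times.

First, the class of (\ref{ext}) in $V^*\otimes\ho^1(\calf_s(-1))$ lifts. It gives an extension $\calq$ of $V\otimes\oh_{\yy\times S}(1)$ by $\calf$, which is flat and has $\calq_s=Q$. Second, as $\ho^1(Q)=0$, the evaluation map of $Q$ lifts to $U\otimes\oh_{\yy\times S}\to\calq$. The lift is surjective by (F1), and its kernel $\caln$ is flat with $\caln_s=V'\otimes\oh(-1)$. Third, as $\ho^1(\caln_s(1))=0$, this identification lifts to a map $V'\otimes\oh_{\yy\times S}(-1)\to\caln$, which is bijective by (F1).

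So $\calf$ is the cohomology of a monad on $\yy\times S$. Its restriction to $\ell\times S$ is a monad, by (F1) and the count of ranks in the proof of Theorem \ref{main}. Proposition \ref{normal} provides $X\in\calv(S)$, which takes values in $\calv^\circ$ by Proposition \ref{tf}. The claim follows.

By the first paragraph, the local maps $\pi X$ depend only on the family, so they glue to a morphism $S\to\calm$. Conversely, a morphism $S\to\calm$ lifts locally to $\calv^\circ$, and the resulting families glue along their unique isomorphisms. These constructions are mutually inverse and commute with pull-back.
\end{proof}

\begin{remark}
Bundles are represented by the open subscheme of $\calm$ on which $D_X=\emptyset$. For $\yy=\p{n}$ this is the space of globally regular data in \cite[Thm. 4.2]{HJM}. Indeed, the ADHM equation then reads $A'=A$, $B'=B$, $[A,B]+IJ=0$. If a proper subspace $T$ satisfies (a), then $A_P$ and $B_P$ commute on $V/T$. So $T$ lies in a hyperplane satisfying (a), and (b) is arranged by changing $x_P$ and $y_P$. Hence $\beta$ is surjective if and only if no proper subspace satisfies (a) at any $P\notin\ell$, which is global stability. By transposition, $D_X=\emptyset$ is global costability. Global regularity means that both hold.
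\end{remark}


\section{The perverse case}

Following \cite{HJM}, a \emph{perverse instanton sheaf of trivial splitting type} is an object of $D^{\rm b}(\yy)$ isomorphic to a linear complex, with $\dim V'=\dim V$, whose restriction to $\ell$ is a monad with trivial cohomology bundle. The \emph{ADHM category} consists of all solutions of the ADHM equation, for all $V$ and $W$, with the morphisms of data. To compare the two, it is enough to replace (\ref{ext}) by a triangle.

\begin{theorem}\label{perv}
Suppose that $\yy$ is irreducible. Then $X\mapsto M_X$ is an equivalence from the ADHM category to the full subcategory of $D^{\rm b}(\yy)$ formed by the perverse instanton sheaves of trivial splitting type.
\end{theorem}

\begin{proof}
Essential surjectivity is Proposition \ref{normal}. Let $M=M_X$ and $M_1=M_{X_1}$. The maps $\alpha$ and $\beta$ have maximal rank near $\ell$, hence at the generic point. So $\alpha$ is injective and $\coker\beta$ is torsion. Thus (\ref{ev}) and (\ref{van}) still hold, and there is a distinguished triangle
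$$
V\otimes\oh(1)[-1]\longrightarrow M\stackrel{\iota}{\longrightarrow}Q\longrightarrow V\otimes\oh(1).
$$
By (\ref{van}), composition with $\iota$ is a bijection $\Hom(Q,Q_1)\to\Hom(M,Q_1)$.

If a morphism $(g,h)$ becomes zero in $D^{\rm b}(\yy)$, it follows that the induced map $Q\to Q_1$ is zero. On sections this map is $g\oplus g\oplus h$, so the functor is faithful.

Given $f:M\to M_1$ in $D^{\rm b}(\yy)$, let $\tilde f:Q\to Q_1$ satisfy $\tilde f\iota=\iota_1f$. Complete $(f,\tilde f)$ to a morphism of triangles by a map $V\otimes\oh(1)\to V_1\otimes\oh(1)$. Together with the maps induced by $\tilde f$ on the evaluation sequences (\ref{ev}), it forms a morphism of complexes $f':M\to M_1$ with $\iota_1f'=\tilde f\iota=\iota_1f$. Hence $f-f'$ factors through $V_1\otimes\oh(1)[-1]$. But
$$
\Hom(M,\oh(1)[-1])=\Hom(\coker\beta,\oh(1))=0,
$$
so $f=f'$. By Lemma \ref{mor}, the functor is full.
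\end{proof}


\end{document}
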